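\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dia}{\Diamond}
\newcommand{\tr}{\triangleright}
\newcommand{\at}{\,{:}\,}

\title{A short proof of Kracht's theorem\\ for generalized Sahlqvist formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized Sahlqvist formulas, introduced by Goranko and Vakarelov, define
first-order properties of Kripke frames. Extending a theorem of Kracht, Kikot
showed that these properties are exactly the ones expressed by generalized
Kracht formulas. We give a short self-contained proof of this result. In the
harder direction, from a first-order condition to a modal axiom, we name
subexpressions by propositional letters and put their defining implications at
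the root. This replaces both the inversion of the minimal valuation
construction and Kracht's calculus of definable formulas.
\end{abstract}

\section{Introduction}

Sahlqvist's theorem \cite{Sa} turns modal axioms of a certain shape into
first-order conditions on frames. Kracht's theorem \cite{Kr1}, \cite{Kr2} says
which conditions arise in this way, and how to get an axiom back from a
condition. Goranko and Vakarelov \cite{GV} enlarged Sahlqvist's class to the
generalized Sahlqvist (or monadic inductive) formulas, and Kikot \cite{Ki} found
the matching enlargement of Kracht's class. His theorem is the subject of this
paper.

Its difficult half is the construction of a modal axiom, for which two
approaches are known. The first is that of \cite{Ki}, and has four ingredients:
\begin{itemize}
\item[(a)] a system of operators computing minimal valuations;
\item[(b)] a completeness lemma, which realizes every `safe expression' as a
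value of these operators by repeatedly modifying and merging families of
box-formulas;
\item[(c)] an elimination of restricted quantifiers;
\item[(d)] definability of formulas with several free variables by sequences of
modal formulas, with Kracht's closure theorem for this notion, which is quoted
from \cite[Theorem 5.6.4]{Kr2}.
\end{itemize}

The second approach is due to Conradie and Panettiere \cite{CP}. They work with
the algorithm ALBA and describe the correspondents as a subclass of the Kracht
formulas of tense logic. This method extends to lattice-based logics
\cite{DLE}, \cite{PP}. There a condition is first turned into a Sahlqvist
inequality in a language with adjoint connectives, and then a special class of
such inequalities is rewritten into the original language.

Our construction keeps only ingredient (c) and makes no detour through tense
logic. It rests on two observations. First, the value of a safe expression $S$
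consists of points reachable from the root along one fixed word $w$ of
relations. So if a positive formula $\pi$ is true throughout $S$, the single
formula
\[
\Box_w(\pi\to\Box_\lambda p),
\]
asserted at the root, makes $p$ true throughout $R_\lambda(S)$. We write one such
formula for each subexpression $R_\lambda(S)$, and never have to nest or modify
them. Second, if each inherently universal variable is also named by a letter,
then (c) removes all the quantifiers, and nothing is left for (d) to do.

The individual tools are old. Naming subterms by new letters goes back to
Tseitin \cite{Ts}, and is combined with adjunction in \cite{PP}. De Giacomo
\cite{DG} removes converse modalities by adding axioms under boxes. Box-formulas
of the displayed shape occur in Shehtman's cube axiom \cite{Sh}, reproduced in
\cite{Ki}. Lemma~\ref{qe} is the normal form argument of \cite[Section 3.7]{Bl}
and \cite[Section 6]{Ki}. For the easier half of the theorem we use the usual
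method of minimal valuations \cite{GV}, \cite{Ki}, in a condensed form
(Lemmas~\ref{least} and~\ref{simple}). Our contribution is the translation in
Section~\ref{sec:proof} and its direct verification. No outside result is used
in the proofs.

We follow the terminology of \cite{Ki}, except that a subexpression called `safe
for $\phi$' there is called `anchored' here.

\section{Regular box-formulas}

Modal formulas are built from propositional letters and $\top,\bot$ by
$\land,\lor,\neg,\to$ and $\dia_\lambda,\Box_\lambda$ ($\lambda\in\Lambda$).
Formulas without $\neg$ and $\to$ are {\sl positive}, and their negations are
{\sl negative}. The word `variable' always means a first-order variable.

For a valuation $\theta$ on a frame $F=(W,(R_\lambda:\lambda\in\Lambda))$, we
write $\theta(\phi)$ for the set of points where $\phi$ is true. Valuations are
ordered by letterwise inclusion. For positive $\pi$, the set $\theta(\pi)$ is
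monotone in $\theta$. A formula is {\sl valid at} a point if it is true there
under all valuations. A first-order formula $\alpha(x)$ is a {\sl correspondent}
of $\phi$ if, for all $F$ and $a\in W$, we have $F\models\alpha(a)$ iff $\phi$ is
valid at $a$.

\begin{definition}[\cite{GV}, \cite{Ki}]
{\sl Box-formulas} are given by the grammar
\[
B::=p\mid\pi\to B\mid\Box_\lambda B\qquad(\pi\text{ positive}).
\]
The final letter $p$ is the {\sl head} of $B$, and the formulas $\pi$ are its
{\sl premises}. A finite set of box-formulas is {\sl regular} if letters can be
given {\sl ranks} in $\mathbb N$ so that, in each member of the set, all letters
of the premises have smaller rank than the head.
\end{definition}

Equivalently, the graph with arrows from the letters of the premises to the
respective heads has no directed cycle.

\section{Safe expressions}

{\sl Expressions} are given by the grammar
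\[
E::=v\mid\top\mid\bot\mid E\cap E\mid E\cup E\mid R^{-1}_\lambda(E)\mid
R^\Box_\lambda(E)\mid R_\lambda(E),
\]
where $v$ is a variable. An assignment $g$ of points to variables gives each
expression a value $|E|_g\subseteq W$. Here $|v|_g=\{g(v)\}$, the constants
denote $W$ and $\emptyset$, the sets $R_\lambda(X)$ and $R_\lambda^{-1}(X)$ are
the image and the preimage of $X$, and
$R_\lambda^\Box(X)=\{b\mid R_\lambda(\{b\})\subseteq X\}$. All these operations
are monotone.

\begin{definition}[\cite{Ki}]
An expression is {\sl anchored} if it is a variable, or $R_\lambda(S)$ with $S$
anchored, or an intersection with at least one anchored argument. It is
{\sl quasi-safe} if every occurrence of an operation $R_\lambda$ in it has an
anchored argument. It is {\sl safe} if it is both anchored and quasi-safe.
\end{definition}

Thus safe expressions are closed under $R_\lambda$ and under intersection with
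quasi-safe ones.

Given expressions $M_p$ and a positive formula $\pi$, let $\pi[M]$ be the result
of replacing each letter $p$ by $M_p$ and the connectives
$\land,\lor,\dia_\lambda,\Box_\lambda$ by
$\cap,\cup,R_\lambda^{-1},R_\lambda^\Box$. It is quasi-safe if the $M_p$ are. If
$\mu(p)=|M_p|_g$ for all $p$, then $\mu(\pi)=|\pi[M]|_g$.

\begin{lemma}\label{least}
Let $\{B_1,\dots,B_m\}$ be a regular set of box-formulas and let $u_1,\dots,u_m$
be variables. There are quasi-safe expressions $M_p$ in these variables such
that, for every frame and every $g$, the valuation $\mu(p)=|M_p|_g$ is the least
one making each $B_j$ true at $g(u_j)$.
\end{lemma}

\begin{proof}
By merging consecutive premises and inserting premises $\top$, write each $B_j$
in the form
$\pi_0\to\Box_{\lambda_1}(\pi_1\to\dots\Box_{\lambda_k}(\pi_k\to p)\dots)$.
This is true at $g(u_j)$ under $\theta$ iff
\begin{equation}\label{incl}
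\theta(\pi_k)\cap R_{\lambda_k}\bigl(\dots\theta(\pi_1)\cap
R_{\lambda_1}(\theta(\pi_0)\cap\{g(u_j)\})\dots\bigr)\subseteq\theta(p).
\end{equation}
By recursion on rank, let $M_p$ be the union, over all $j$ such that $B_j$ has
head $p$, of the expressions
\begin{equation}\label{term}
\pi_k[M]\cap R_{\lambda_k}\bigl(\dots\pi_1[M]\cap
R_{\lambda_1}(\pi_0[M]\cap u_j)\dots\bigr).
\end{equation}
The empty union is $\bot$. Inductively, the $\pi_i[M]$ are quasi-safe, so
(\ref{term}) is safe and $M_p$ is quasi-safe.

For $\theta=\mu$ the left side of (\ref{incl}) is the value of (\ref{term}), so
$\mu$ satisfies all the inclusions (\ref{incl}). Suppose $\theta$ satisfies them
too, and contains $\mu$ on the letters of rank smaller than that of $p$. By
monotonicity the value of (\ref{term}) lies in the left side of (\ref{incl}), so
$\mu(p)\subseteq\theta(p)$. Induction on rank finishes the proof.
\end{proof}

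\section{Generalized Sahlqvist formulas}

\begin{definition}[\cite{GV}, \cite{Ki}]
Let $A$ be obtained by $\land,\lor,\dia_\lambda$ from negative formulas and
members of a regular set of box-formulas. Then $A\to\bot$ is a {\sl generalized
Sahlqvist implication}. It is {\sl simple} if $\lor$ is not used in this
construction. {\sl Generalized Sahlqvist formulas} form the closure of these
implications under $\Box_\lambda$, $\land$, and disjunction of formulas with no
letter in common.
\end{definition}

We write $(\forall y\tr_\lambda z)\beta$ for $\forall y(zR_\lambda y\to\beta)$
and $(\exists y\tr_\lambda z)\beta$ for $\exists y(zR_\lambda y\land\beta)$,
where $y$ and $z$ are distinct variables. These are the {\sl restricted
quantifiers}. For an expression $E$, the atom $y\in E$ is true under $g$ iff
$g(y)\in|E|_g$. It abbreviates the first-order formula obtained by unfolding the
definition of $|E|_g$.

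\begin{lemma}\label{simple}
Every simple generalized Sahlqvist implication $A\to\bot$ has a correspondent
\begin{equation}\label{corr}
(\forall x_1\tr_{\lambda_1}x_{i_1})\dots(\forall x_n\tr_{\lambda_n}x_{i_n})
\,(v_1\in S_1\lor\dots\lor v_r\in S_r),
\end{equation}
where $i_l<l$, $r\ge1$, the $S_k$ are safe, and all variables are among
$x_0,\dots,x_n$.
\end{lemma}

\begin{proof}
Adding the conjunct $\neg\bot$, we may assume that at least one negative formula
is used in $A$. Write out the truth condition of $A$ at $x_0$, stopping at the
box-formulas $B_j$ and the negative formulas $\neg\pi_k$ from which $A$ is built.
After moving the quantifiers out of the conjunctions, it reads
\[
(\exists x_1\tr_{\lambda_1}x_{i_1})\dots(\exists x_n\tr_{\lambda_n}x_{i_n})
\Bigl(\bigwedge_j u_j\in\theta(B_j)\land\bigwedge_k v_k\notin\theta(\pi_k)\Bigr),
\]
with $u_j,v_k$ among $x_0,\dots,x_n$. So $A\to\bot$ is valid at $x_0$ iff, for
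all $x_1,\dots,x_n$ in the range of these quantifiers, every valuation making
each $B_j$ true at $u_j$ makes some $\pi_k$ true at $v_k$. The $\pi_k$ are
positive, so it is enough to test the least such valuation. By
Lemma~\ref{least} this gives (\ref{corr}) with $S_k=v_k\cap\pi_k[M]$.
\end{proof}

\section{Generalized Kracht formulas}

A first-order formula is {\sl clean} if no variable is bound twice in it, or is
both free and bound. A variable of a clean formula is {\sl inherently universal}
if it is free, or is bound by a restricted universal quantifier lying outside
the scope of all existential quantifiers.

\begin{definition}[\cite{Ki}]
A {\sl generalized Kracht formula} is a clean formula with exactly one free
variable, built by $\land$, $\lor$ and restricted quantifiers from atoms $y\in E$
in which $E$ is safe and all variables of $E$ are inherently universal.
\end{definition}

\begin{theorem}[Kikot \cite{Ki}]\label{main}
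Up to logical equivalence, the correspondents of generalized Sahlqvist formulas
are exactly the generalized Kracht formulas. The translations in both directions
are effective.
\end{theorem}

\begin{example}\label{ex}
Here are two generalized Kracht formulas:
\begin{align*}
\alpha_1(x)&=(\exists y\tr x)(\forall z\tr y)(\forall t\tr z)\;
 t\in R\bigl(R(x)\cap R^{-1}(x)\bigr),\\
\alpha_2(x)&=(\forall u\tr_1x)(\forall v\tr_2x)(\exists y\tr_3u)\;
 y\in R_3\bigl(R_2(u)\cap R_1(v)\bigr).
\end{align*}
The first is taken from \cite{Ki}, and its only inherently universal variable is
$x$. In the second, $x,u,v$ are inherently universal.
\end{example}

\section{Quantifier elimination}

A {\sl mixed formula} is built by $\land$, $\lor$ and restricted quantifiers from
atoms $y\at\phi$, where the {\sl body} $\phi$ is a modal formula. Such an atom is
true under $g$ and $\theta$ iff $g(y)\in\theta(\phi)$. Two mixed formulas are
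{\sl equivalent} if they agree for all frames, assignments and valuations.

\begin{lemma}\label{qe}
Let $\beta$ be a mixed formula whose only free variable is $x$. Suppose that
every body in $\beta$ is a positive formula or a negated letter, and that every
body in the scope of an existential quantifier is positive. Then $\beta$ is
equivalent to $x\at\neg A$ for some $A$ built from letters and negative formulas
by $\land,\lor,\dia_\lambda$.
\end{lemma}

\begin{proof}
A conjunction or disjunction of atoms with the same variable can be merged into
one atom. Take an innermost quantifier, binding $y$. Put its scope into
disjunctive normal form if it is existential, and into conjunctive normal form
if it is universal. In each clause merge the atoms with variable $y$, using
$y\at\top$, respectively $y\at\bot$, if there are none. Now remove the quantifier
by
\begin{align*}
(\exists y\tr_\lambda z)\bigvee_i\bigl((y\at\phi_i)\land\gamma_i\bigr)
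 &\;\equiv\;\bigvee_i\bigl((z\at\dia_\lambda\phi_i)\land\gamma_i\bigr),\\
(\forall y\tr_\lambda z)\bigwedge_i\bigl((y\at\phi_i)\lor\gamma_i\bigr)
 &\;\equiv\;\bigwedge_i\bigl((z\at\Box_\lambda\phi_i)\lor\gamma_i\bigr),
\end{align*}
where $\gamma_i$, the possibly empty rest of the clause, does not contain $y$.
Repeat until no quantifier is left, and merge the result into one atom $x\at C$.

Bodies in the scope of an existential quantifier stay positive throughout, so
$\dia_\lambda$ is applied only to positive formulas. Hence $C$ is built from
positive formulas and negated letters by $\land,\lor,\Box_\lambda$. Pushing the
negation in $\neg C$ through these three connectives and cancelling double
negations gives $A$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

{\bf From modal formulas to first-order formulas.}
Let $\alpha(x)$ and $\beta(x)$ be correspondents of $\phi$ and $\psi$. Then
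$(\forall y\tr_\lambda x)\alpha(y)$ corresponds to $\Box_\lambda\phi$, and
$\alpha\land\beta$ to $\phi\land\psi$. If $\phi$ and $\psi$ have no common
letter, then $\alpha\lor\beta$ corresponds to $\phi\lor\psi$, because valuations
refuting $\phi$ and $\psi$ at a point can be combined. After renaming bound
variables, these three operations preserve the class of generalized Kracht
formulas. It remains to treat implications. Since $\land$ and $\dia_\lambda$
distribute over $\lor$, each of them is equivalent to a conjunction of simple
ones. These are covered by Lemma~\ref{simple}, as (\ref{corr}) is a generalized
Kracht formula.

\medskip\noindent
{\bf From first-order formulas to modal formulas.}
Of the preceding lemmas, this part uses only Lemma~\ref{qe}. Let $\alpha(x)$ be a
generalized Kracht formula, and let $U$ be the set of its inherently universal
variables. Note that if $v\in U$ is bound by $\forall v\tr_\lambda u$, then
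$u\in U$. By an {\sl expression of $\alpha$} we mean a subexpression of $E$ for
some atom $y\in E$ of $\alpha$. These are quasi-safe and have their variables in
$U$.

Assign a word over $\Lambda$ to each variable in $U$, and then to each anchored
expression of $\alpha$:
\begin{align*}
w(x)&=\text{the empty word},\\
w(v)&=w(u)\lambda&&\text{if $v$ is bound by }\forall v\tr_\lambda u,\\
w(R_\lambda(S))&=w(S)\lambda,\\
w(S_1\cap S_2)&=w(S_i)&&\text{for the first anchored argument }S_i.
\end{align*}
For $w=\lambda_1\dots\lambda_k$ put
$\Box_w=\Box_{\lambda_1}\dots\Box_{\lambda_k}$ and
$R_w(a)=R_{\lambda_k}(\dots R_{\lambda_1}(\{a\})\dots)$. So $\Box_w\phi$ is true
at $a$ iff $R_w(a)\subseteq\theta(\phi)$.

Take distinct letters $p_E$, one for each $E$ that is a variable in $U$ or an
expression of $\alpha$ of the form $R_\lambda(S)$. For these $E$ put $E^T=p_E$.
Extend $^T$ to all expressions of $\alpha$ by keeping $\top,\bot$ and reading
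$\cap,\cup,R_\lambda^{-1},R_\lambda^\Box$ as
$\land,\lor,\dia_\lambda,\Box_\lambda$. Every $E^T$ is a positive formula. Put
\[
D=p_x\land\bigwedge_{R_\lambda(S)}
\Box_{w(S)}\bigl(S^T\to\Box_\lambda\,p_{R_\lambda(S)}\bigr),
\]
where $R_\lambda(S)$ ranges over the expressions of $\alpha$ of this form. The
word $w(S)$ is defined because $S$ is anchored.

For a subformula $\beta$ of $\alpha$, define the mixed formula $\beta^T$ by
\begin{align*}
(y\in E)^T&=y\at E^T,\\
\bigl((\forall v\tr_\lambda u)\gamma\bigr)^T
 &=(\forall v\tr_\lambda u)\bigl((v\at\neg p_v)\lor\gamma^T\bigr)
 \qquad\text{for }v\in U,
\end{align*}
letting $^T$ commute with $\land$, $\lor$ and all other quantifiers. The atoms
$v\at\neg p_v$ lie outside the scope of existential quantifiers. So
Lemma~\ref{qe} gives a formula $A$ such that $\alpha^T$ is equivalent to
$x\at\neg A$. Our axiom is
\begin{equation}\label{axiom}
D\land A\to\bot.
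\end{equation}
Its box-formulas are single letters and the conjuncts of $D$. They form a regular
set: take the length of $E$ as the rank of $p_E$. Hence (\ref{axiom}) is a
generalized Sahlqvist implication. The next lemma says exactly that $\alpha$ is
its correspondent.

\begin{lemma}\label{key}
$F\models\alpha(a)$ iff $\alpha^T(a)$ holds under every valuation on $F$ that
makes $D$ true at $a$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Let $a\in\theta(D)$. Call an assignment $g$ {\sl proper at}
$v\in U$ if $g(v)\in R_{w(v)}(a)\cap\theta(p_v)$. If $E$ is an expression of
$\alpha$ and $g$ is proper at all its variables, then
\begin{align}
|E|_g&\subseteq R_{w(E)}(a)\quad\text{if $E$ is anchored},\label{reach}\\
|E|_g&\subseteq\theta(E^T).\label{bound}
\end{align}
Inclusion (\ref{reach}) follows by induction from the definition of $w$. We also
prove (\ref{bound}) by induction. For a variable it holds because $g$ is proper,
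for constants it is trivial, and for operations other than $R_\lambda$ it follows
from monotonicity. If $E=R_\lambda(S)$, then (\ref{reach}), the induction
hypothesis and the conjunct of $D$ for $E$ give
\[
|S|_g\subseteq R_{w(S)}(a)\cap\theta(S^T)\subseteq\theta(\Box_\lambda p_E),
\]
whence $|E|_g\subseteq\theta(p_E)$.

Next we show by induction on a subformula $\beta$ of $\alpha$ that $\beta$ implies
$\beta^T$ under every $g$ that is proper at those variables of $U$ which are free
in $\beta$. For atoms this is (\ref{bound}). The steps where $^T$ commutes with a
connective or a quantifier are immediate. Let
$\beta=(\forall v\tr_\lambda u)\gamma$ with $v\in U$ be true under $g$, and change
the value of $v$ to any $R_\lambda$-successor $b$ of $g(u)$. As $g$ is proper at
$u$, we have $b\in R_{w(v)}(a)$. If $b\notin\theta(p_v)$, then $v\at\neg p_v$
holds. Otherwise the new assignment is proper at $v$, and $\gamma^T$ holds by the
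induction hypothesis. So $\beta^T$ is true under $g$.

Finally take $\beta=\alpha$ and $g(x)=a$. This $g$ is proper at $x$ because $p_x$
is a conjunct of $D$.

\smallskip
($\Leftarrow$) Suppose $F\not\models\alpha(a)$. There is an assignment $g$ with
$g(x)=a$ such that, for every subformula $(\forall v\tr_\lambda u)\gamma$ of
$\alpha$ with $v\in U$,
\begin{equation}\label{witness}
\begin{array}{l}
\text{if $(\forall v\tr_\lambda u)\gamma$ is false under $g$,}\\
\text{then $g(u)R_\lambda g(v)$ and $\gamma$ is false under $g$.}
\end{array}
\end{equation}
Indeed, go through these subformulas, outer ones first. When we reach one, its
free variables already have values. Let $g(v)$ be a counterexample if the
subformula is false, and any point otherwise. Since $\alpha$ is clean, no value
is chosen twice. Variables outside $U$ get arbitrary values.

Put $\theta(p_E)=|E|_g$ for all our letters $p_E$. Then $\theta(E^T)=|E|_g$ for
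every expression $E$ of $\alpha$. So $p_x$ is true at $a$, and each implication
$S^T\to\Box_\lambda p_{R_\lambda(S)}$ is true everywhere. Thus $D$ is true at $a$.

Let $\beta$ be a subformula of $\alpha$ outside the scope of all existential
quantifiers. We show by induction that if $\beta$ is false under $g$, then
$\beta^T$ is false under $g$ and $\theta$. If $\beta$ is an atom or begins with an
existential quantifier, it binds no variable of $U$. Then $\beta^T$ differs from
$\beta$ only in its atoms, and each expression $E$ in $\beta$ has the value
$\theta(E^T)$ whatever values the bound variables take. So $\beta$ and $\beta^T$
have the same truth value. The cases of $\land$ and $\lor$ are immediate. If
$\beta=(\forall v\tr_\lambda u)\gamma$, then $v\in U$. By (\ref{witness}) and the
induction hypothesis, $g(u)R_\lambda g(v)$ and $\gamma^T$ is false. The atom
$v\at\neg p_v$ is false too, as $\theta(p_v)=\{g(v)\}$. So $\beta^T$ is false.

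In particular, $\alpha^T(a)$ fails under $\theta$.
\end{proof}

All the constructions above are effective, so Theorem~\ref{main} is proved.

\begin{example}
We translate the formulas of Example~\ref{ex}. For $\alpha_1$, let $r$ name
$R(x)$ and let $q$ name the whole expression. Then $\alpha_1^T$ is equivalent to
$x\at\dia\Box\Box q$, and (\ref{axiom}) is equivalent to
\[
p_x\land(p_x\to\Box r)\land\Box(r\land\dia p_x\to\Box q)\to\dia\Box\Box q.
\]
For $\alpha_2$, let $r$, $s$, $q$ name $R_2(u)$, $R_1(v)$ and the whole
expression. Then
\begin{align*}
D&=p_x\land\Box_1(p_u\to\Box_2r)\land\Box_2(p_v\to\Box_1s)\land
   \Box_1\Box_2(r\land s\to\Box_3q),\\
A&=\dia_1(p_u\land\neg\dia_3q)\land\dia_2p_v.
\end{align*}
\end{example}

\section{Discussion}

1. Composing the two translations gives a normal form. Every generalized
Sahlqvist formula is valid at the same points of the same frames as a single
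implication (\ref{axiom}). Apart from letters, the box-formulas of this
implication have the shape $\Box_w(\pi\to\Box_\lambda p)$ and occur only as
conjuncts of the antecedent. So nested premises, and compound box-formulas under
diamonds, add no defining power.

2. In the construction of the axiom, safety serves only to provide the words
$w(S)$ and the inclusion (\ref{reach}). If the language has a universal modality,
we can use it in place of every $\Box_{w(S)}$, and the proof of Lemma~\ref{key}
then works for arbitrary expressions. Without it some restriction is necessary.
For instance, $x\in R(\top)$ is not preserved under generated subframes, so it is
not a correspondent of any modal formula.

3. Counting each letter as one symbol, $\alpha^T$ has linear size in $\alpha$, and
$D$ has at most quadratic size. Any further growth of the axiom comes from the
normal forms in Lemma~\ref{qe}, a step that is already present in the proof of
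Kracht's original theorem \cite[Section 3.7]{Bl}.

\end{document}
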